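\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gtop}{g_4^{\mathrm{top}}}
\newcommand{\chitop}{\chi_4^{\mathrm{top}}}

\title{Slice genera of local links in thickened projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct links whose slice genus drops by an arbitrarily large amount when
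the four-ball is replaced by $\RP\times[0,1]$. For links, this answers negatively
the question whether the slice genus can be computed in any thickened
three-manifold, and the question whether virtual and classical slice genus agree.
The surfaces come from a geometric form of the Four Curves Lemma of Lewark and
Zibrowius. The obstruction is a congruence modulo four for linking numbers of
closed surfaces. The case of knots remains open.
\end{abstract}

\maketitle

\section{Main results}\label{sec:main}

A link in $S^3$ may be placed in a small ball inside any closed oriented
three-manifold $Y$. One can then look for slice surfaces in $Y\times[0,1]$
instead of $B^4$. We show that the additional room can lower the genus.

\begin{theorem}\label{thm:genus}
For every $N\geq1$, there is a link $L\subset S^3$ with
\[
g_{\RP}(L)\leq 7N\qquad\text{and}\qquad \gtop(L)\geq 8N.
\]
\end{theorem}

\begin{theorem}\label{thm:chi}
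For every $N\geq1$, there is a link $L\subset S^3$ that bounds a disjoint union
of smooth annuli in $\RP\times[0,1]$, but satisfies $\chitop(L)\leq-2N/3$.
\end{theorem}

The notation is as follows. All links and surfaces are oriented. Suppose that the
pairwise linking numbers of $L$ vanish. The \emph{slice genus} $g_4(L)$ is the
least total genus of disjoint smooth connected surfaces in $B^4$, one bounded by
each component. Using surfaces in $Y\times[0,1]$, with $L$ in a ball in
$Y\times\{0\}$, defines $g_Y(L)$. For any link, the \emph{slice Euler
characteristic} $\chi_4(L)$ is the largest Euler characteristic of a surface in
$B^4$ that has boundary $L$ and no closed components. The superscript `top' means
that locally flat surfaces are allowed. Since our surfaces are smooth and our
obstructions topological, both theorems hold in both categories.

Clearly $g_Y\leq g_4$. Whether equality holds for all knots $K$ and all $Y$ is an
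open problem \cite[Section~2]{KR21}, \cite{PWY26}. In virtual knot theory, the
same problem asks whether the virtual slice genus of a classical knot is its
classical slice genus \cite{DKK17,BCG19}. For a knot, $g_4$ and $\chi_4$ carry
the same information. Theorems~\ref{thm:genus} and~\ref{thm:chi} show that for
links the answer is negative, whichever of the two one uses. As far as we know,
these are the first examples in which a thickened three-manifold does better than
the four-ball. We do not settle the problem for knots, which is the form in which
it was posed; see Subsection~\ref{sec:knots}.

Both lower bounds rest on the next result. Let $\zeta$ denote the generator of
$H^1(\RP;\Z/2)$.

\begin{theorem}\label{thm:congruence}
Let $F_1$ and $F_2$ be disjoint closed connected locally flat surfaces in the
interior of $\RP\times[0,1]$. Suppose that every closed curve on either surface
has even linking number with the other surface. Let $c_i$ be an integral
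$1$-cycle on $F_i$ whose reduction modulo two is Poincar\'e dual to
$\zeta|_{F_i}$. Then
\[
\lk(c_1,F_2)\equiv\lk(c_2,F_1)\pmod 4.
\]
\end{theorem}

\subsection*{The proofs in a nutshell}
Lewark and Zibrowius \cite{LZ22} compute Rasmussen invariants of satellites by
cutting them along a Conway sphere. Their main tool, the Four Curves Lemma,
compares the ways of pairing two tangles with two others. It shows that the cost
of exchanging partners is bounded, however complicated the tangles are, and can
be read off on the cutting sphere.

We turn this principle into a construction of surfaces. Tangles with common
endpoints are placed around a polygon, and each is glued to the mirror of the
next. The resulting links together bound a surface in a punctured four-sphere
whose Euler characteristic depends only on the numbers of tangles and endpoints
(Lemma~\ref{lem:polygon}). Now let opposite tangles differ by a half-turn $\rho$,
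as in a mutation. Then the whole picture has an involution, and the quotient is a
surface in $\RP\times\R$. In particular, for a string link $T$, the link
$T\cup-\rho T$ bounds annuli in $\RP\times[0,1]$.

Suppose that the same components also cobound annuli in $B^4$. The two families
glue to closed tori, on which the curves $c_i$ are components of the link. So the
two sides of the congruence in Theorem~\ref{thm:congruence} are ordinary linking
numbers, and we choose $T$ to make them $2$ and $0$. The remaining linking
numbers of $T$ are chosen so that the parity hypothesis is forced by a relation
among triple products. This contradiction gives Theorem~\ref{thm:chi}. For
Theorem~\ref{thm:genus}, we fuse the ends of each annulus and add unknots that
determine where the handles of a minimal surface must lie.

\section{Complementary results and speculations}\label{sec:complements}

\subsection{Comparison with earlier work}
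The earlier results that we know all point towards equality. Boden and Nagel
\cite{BN17} proved that $g_Y(K)=0$ implies $g_4(K)=0$ for a knot $K$, by lifting
the disc to the universal cover. Dye, Kaestner and Kauffman \cite{DKK17} extended
Rasmussen's bound to virtual cobordisms, which gives equality for positive knots.
Park, Wu and Yang \cite{PWY26} proved equality for $\nu^+$-sharp knots when $Y$
is a rational homology sphere.

Equality also holds for all links if punctured $Y$ embeds smoothly in $S^4$. This
applies to lens spaces of odd order \cite{Zee65}, but not to those of even order
\cite{Eps65}. So $\RP$ is the first place to look for a counterexample.

Several ingredients below have precedents. Dividing by an involution to obtain a
slice surface in a manifold with two-torsion is Kawauchi's idea \cite{Kaw09}. For
three trivial tangles, Lemma~\ref{lem:polygon} is the picture underlying bridge
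trisections \cite{MZ17}. For surfaces in $S^4$, Lemma~\ref{lem:triple} is the
usual relation among triple linking numbers \cite{CKSS01}.

\subsection{Virtual links}
A virtual slice surface of a classical link $L\subset S^2\times[0,1]$ may be
defined as a surface in $W\times[0,1]$ with boundary $L$, where $W$ is a compact
oriented three-manifold with $\partial W=S^2$; see \cite{CKS02,Tur08,BN17}. A
surface in $\RP\times[0,1]$ misses a generic vertical arc. Drilling out such an
arc next to the link gives a virtual slice surface with $W$ the punctured $\RP$.

\begin{corollary}
On classical links, the virtual slice genus can be smaller than $\gtop$, and the
virtual slice Euler characteristic can be larger than $\chitop$. Both differences
are unbounded. \qed
\end{corollary}

\subsection{What about knots?}\label{sec:knots}
The construction also yields efficient surfaces for knots. In the following
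statement, which is proved in Section~\ref{sec:polygon}, $\rho$ is a half-turn of
the three-ball that acts freely on the tangle ends and preserves their signs.

\begin{proposition}\label{prop:knots}
Let $T$ and $T'$ be tangles with $m$ arcs and the same ends. Suppose that
$K=T\cup-T'$ and $K^\rho=\rho T\cup-T'$ are knots. Then
$g_{\RP}(K\#-K^\rho)\leq m/2$.
\end{proposition}

\begin{question}
Are there such tangles with $g_4(K\#-K^\rho)>m/2$?
\end{question}

Our obstruction does not decide this. Theorem~\ref{thm:congruence} uses two
integral classes in the first cohomology of a surface exterior, and a connected
surface provides only one. Cyclic covers provide more classes on the boundary.
However, these may extend over the exterior only after multiplication by an even
number, and then the congruence says nothing.

\subsection{Structure of the paper}
Section~\ref{sec:basics} fixes conventions. Section~\ref{sec:polygon} constructs
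the surfaces, and Section~\ref{sec:congruence} proves
Theorem~\ref{thm:congruence}. These two sections are independent of each other.
They are combined in Section~\ref{sec:links} to prove Theorems~\ref{thm:genus}
and~\ref{thm:chi}.

\section{Basic facts about tangles, local links and linking numbers}\label{sec:basics}

\subsection{Tangles and local links}
A \emph{tangle} is a collection of disjoint oriented arcs properly embedded in
$B^3$. Its boundary is a set of signed points on $S^2$. If $\partial T=\partial
T'$, then $T\cup-T'$ is the link in $B^3\cup-B^3$ formed by $T$ and the reversed
mirror image of $T'$. We write $\rho$ for the rotation of $B^3$ by $\pi$ about
the vertical axis.

It is convenient to put local links on the boundary of an interior ball. Let
$B\subset\RP\times\R$ be a smooth four-ball, and let $F$ be a compact surface in
the complement of its interior, with boundary $L\subset\partial B$. A generic arc
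from $B$ to a distant level $\RP\times\{t\}$ misses $F$. Drilling it out turns
$F$ into a surface in $\RP\times[0,1]$ bounded by the local link $L$. None of our
invariants changes under mirroring, so the orientation of $\partial B$ is
immaterial.

Two such balls can be joined by a tube. If the tube misses the surfaces, the new
boundary link is the split union. If it follows an arc in a surface from one
boundary knot to another, these knots are replaced by their connected sum, and
the genus is unchanged. Using disjoint slabs of $\RP\times\R$, we see in
particular that $g_{\RP}$ is subadditive under split union.

\subsection{Linking numbers of closed surfaces}
Let $F_1,\dots,F_r$ be disjoint closed connected locally flat surfaces in the
interior of $Z=\RP\times[0,1]$. They have normal bundles
\cite[Section~9.3]{FQ90}, which are trivial because $H_2(Z)=0$. Let $E$ be their
exterior. Then
\[
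\partial E=Y_0\sqcup Y_1\sqcup\bigsqcup_i F_i\times S^1,
\qquad Y_t=\RP\times\{t\}.
\]
The exact sequence of $(Z,E)$ and the Thom isomorphism give two facts.
\begin{itemize}
\item $H_1(E)=\Z^r\oplus H_1(Y_0)$, where $\Z^r$ is generated by the meridians.
\item $H_2(E)$ is generated by the tori $c\times S^1$, for curves $c\subset F_i$.
\end{itemize}
Let $\xi_j\in H^1(E;\Z)$ be the class that is $1$ on the meridian of $F_j$ and
$0$ on the other meridians. For a curve $c\subset F_i$ and $j\neq i$, let
$\lk(c,F_j)$ be the value of $\xi_j$ on a push-off of $c$. It depends only on $c$
and $F_j$. If $c$ lies in a three-sphere transverse to $F_j$, then it is the
usual linking number of $c$ with the intersection link. We set
\[
\ell(c)=\sum_{j\neq i}\lk(c,F_j)\,e_j\in\Z^r .
\]

\begin{lemma}\label{lem:triple}
Let $\alpha_{ik},\beta_{ik}$ be a symplectic basis of $H_1(F_i)$ for each $i$.
Then
\[
\sum_{i,k}e_i\wedge\ell(\alpha_{ik})\wedge\ell(\beta_{ik})=0
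\quad\text{in }\Lambda^3\Z^r.
\]
\end{lemma}

\begin{proof}
The classes $\xi_j$ define a map $E\to(S^1)^r$, under which $[\partial E]$ goes
to zero in $H_3((S^1)^r)=\Lambda^3\Z^r$. The map is null-homotopic on $Y_0$ and
$Y_1$. The component $F_i\times S^1$ contributes
$\sum_k e_i\wedge\ell(\alpha_{ik})\wedge\ell(\beta_{ik})$, up to a sign that is
the same for all $i$.
\end{proof}

\section{Surfaces from exchanging tangles}\label{sec:polygon}

\begin{lemma}[Polygon Lemma]\label{lem:polygon}
Let $T_1,\dots,T_n$ be tangles with $m$ arcs and common boundary $P$, where
$n\geq2$ and indices are taken modulo $n$.
\begin{enumerate}
\item[(a)] In $S^4$ minus $n$ open balls, there is a smooth surface $\Sigma$ with
$\chi(\Sigma)=2m-nm$ whose boundary in the $i$-th sphere is $T_i\cup-T_{i+1}$.
\item[(b)] Suppose that $n=2k$, that $\rho$ acts freely on $P$ preserving signs,
and that $T_{i+k}=\rho T_i$ for all $i$. Then $\Sigma$ is a double cover of a
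surface in $\RP\times\R$ minus $k$ open balls, whose boundary links are
$T_i\cup-T_{i+1}$ for $i=1,\dots,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S^4=(S^2\times D^2)\cup(B^3\times S^1)$. Divide $S^1$ into $2n$
consecutive arcs $I_1,I_1',\dots,I_n,I_n'$ of equal length. Remove the interiors
of the balls $B^3\times I_i'$ and set
\[
\Sigma=(P\times D^2)\cup\bigcup_i T_i\times I_i ,
\]
with corners smoothed. This consists of $2m$ discs and $nm$ bands. It is oriented
because the tangles have the same signed boundary. It meets
$\partial(B^3\times I_i')$ in $T_i$, the arcs $P\times I_i'$, and $T_{i+1}$ with
the opposite orientation. This proves (a).

For (b), consider the involution $\iota=(\rho,-\mathrm{id})$ of
$S^4=\partial(B^3\times D^2)$. It preserves $\Sigma$ with its orientation, and it
exchanges the $i$-th and $(i+k)$-th balls. Its fixed points are the two poles of
$S^2\times\{0\}$, which lie neither on $\Sigma$ nor in the balls. Their
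complement is $S^3\times\R$, with $\iota$ acting antipodally on $S^3$. The
quotient is $\RP\times\R$.
\end{proof}

\begin{remark}
Take $n=4$ and $m=2$, and suppose that the four links are knots. Then $\Sigma$
has genus one. Writing $K_{ij}=T_i\cup-T_j$, we obtain
\[
g_4(K_{12}\#K_{34}\#-K_{14}\#-K_{32})\leq1 .
\]
Hence the Rasmussen invariants satisfy
$|s(K_{12})+s(K_{34})-s(K_{14})-s(K_{32})|\leq2$. This is the estimate contained
in the Four Curves Lemma of \cite{LZ22}, and it is the case from which
Lemma~\ref{lem:polygon} was abstracted.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:knots}]
Apply Lemma~\ref{lem:polygon}(b) to $T,T',\rho T,\rho T'$. The quotient surface
has Euler characteristic $-m$ and boundary knots $K$ and $-K^\rho$. It is
connected, because $K$ passes through every point of $P$. So it has genus $m/2$.
Now join the two balls along an arc in the surface.
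\end{proof}

For links, two tangles suffice.

\begin{proposition}\label{prop:annuli}
Let $(u_{ij})$ be an integer $r\times r$ matrix with zero diagonal and
$u_{ij}\equiv u_{ji}\pmod2$. Let $J_1,\dots,J_r$ be knots. Then there are a
four-ball $B\subset\RP\times\R$, a link in $\partial B$ with components $L_i^\pm$
for $1\leq i\leq r$, and disjoint smooth annuli $A_1,\dots,A_r$ outside $B$ with
the following properties.
\begin{enumerate}
\item[(a)] $\partial A_i=L_i^+\cup L_i^-$.
\item[(b)] An arc in $A_i$ from $L_i^+$ to $L_i^-$, closed up in $B$, is a loop
on which $\zeta$ is non-zero.
\item[(c)] $\lk(L_i^+,L_j^+\cup L_j^-)=u_{ij}$ for $i\neq j$.
\item[(d)] The link arises from a link with unknotted components, which depends
only on the matrix, by tying the local knots $\pm J_i$ into $L_i^\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $2r$ positions $i^\pm$ in a horizontal disc such that $\rho$ exchanges
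$i^+$ and $i^-$. Take a pure braid on these positions with linking numbers
\[
\lambda(i^+,j^+)=\tfrac12(u_{ij}+u_{ji}),\qquad
\lambda(i^+,j^-)=\tfrac12(u_{ij}-u_{ji})\qquad\text{for } i<j,
\]
and with all other linking numbers zero. Let $T$ be the string link obtained by
tying $J_i$ into the strand $i^+$ for each $i$.

Apply Lemma~\ref{lem:polygon}(b) to $T,\rho T$. The link $T\cup-\rho T$ is the
closure of the string link $T\cdot(\rho T)^{-1}$. Let $L_i^\pm$ be its component
at position $i^\pm$. Then (d) holds. The components at positions $x$ and $y$ have
linking number $\lambda(x,y)-\lambda(\rho x,\rho y)$, which gives (c).

Each position contributes two discs and two bands to $\Sigma$. These form an
annulus with one boundary circle on each of the two balls. The involution
exchanges the annuli at $i^+$ and $i^-$, and we let $A_i$ be their common image.
This gives (a). An arc across $A_i$ lifts to an arc joining the two different
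lifts of $B$, which gives (b).
\end{proof}

\section{A congruence for closed surfaces}\label{sec:congruence}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
We use the notation of Section~\ref{sec:basics} with $r=2$, and write
$M_i=F_i\times S^1$ and $M=M_1\sqcup M_2$. Cohomology has integer coefficients
unless stated otherwise.

\smallskip\noindent\emph{Step 1: Halving the cup product.}
Since $H_1(Y_0)$ maps isomorphically onto the torsion subgroup of $H_1(E)$,
evaluation and restriction give an isomorphism
\[
H^2(E)\cong\operatorname{Hom}(H_2(E),\Z)\oplus H^2(Y_0).
\]
The class $\xi_1\cup\xi_2$ vanishes on $Y_0$. Its value on $c\times S^1$ is
$\pm\lk(c,F_2)$ if $c\subset F_1$, and $\pm\lk(c,F_1)$ if $c\subset F_2$. These
numbers are even, and these tori generate $H_2(E)$. So there is a class
$\gamma\in H^2(E)$ with
\[
2\gamma=\xi_1\cup\xi_2\qquad\text{and}\qquad\gamma|_{Y_0}=0 .
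\]
Steps 2 and 3 will show that $\gamma|_{Y_1}=0$ as well.

\smallskip\noindent\emph{Step 2: Filling in $M$.}
Choose the product structure on $M_1$ so that $\xi_1|_{M_1}$ is pulled back from
$S^1$. By hypothesis, $\xi_2|_{M_1}=2\psi$ for a class $\psi$ pulled back from
$F_1$. As $H^2(M_1)$ is torsion-free, $\gamma|_{M_1}=\xi_1\cup\psi$.

The class $\psi$ is zero or a multiple of the dual of a simple closed curve. So
it extends over some handlebody $V_1$ with boundary $F_1$. Hence $\xi_1$, $\xi_2$
and $\gamma$ extend over $V_1\times S^1$, still satisfying
$2\gamma=\xi_1\cup\xi_2$. Treat $M_2$ in the same way, and set
\[
X=E\cup(V_1\times S^1)\cup(V_2\times S^1),\qquad\partial X=Y_0\sqcup Y_1 .
\]
By the Mayer--Vietoris sequence, there are classes on $X$ that restrict to
$\xi_1$, $\xi_2$ and $\gamma$ on every piece. We give them the same names. The
class $2\gamma-\xi_1\cup\xi_2$ vanishes on every piece, so
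\[
2\gamma=\xi_1\cup\xi_2+\delta\varepsilon
\]
for some $\varepsilon\in H^1(M)$, where $\delta$ is the connecting map.

\smallskip\noindent\emph{Step 3: Squaring.}
The boundary of $X$ consists of rational homology spheres, so $H^2(X)$ carries a
$\Q$-valued intersection form. The square of $\xi_1\cup\xi_2$ is zero by graded
commutativity. The square of $\delta\varepsilon$ is zero because this class can
be supported in either of two disjoint collars of $M$. Finally,
\[
(\xi_1\cup\xi_2)\cdot\delta\varepsilon
=\pm\langle\xi_1\cup\xi_2\cup\varepsilon,[M]\rangle
=\pm2\langle\gamma\cup\varepsilon,[M]\rangle .
\]
Therefore $\gamma\cdot\gamma=\pm\langle\gamma\cup\varepsilon,[M]\rangle$ is an
integer.

Modulo $\Z$ and up to sign, $\gamma\cdot\gamma$ is the self-linking of
$\gamma|_{\partial X}$. The non-zero class in $H^2(\RP)$ has self-linking $1/2$,
and $\gamma|_{Y_0}=0$. It follows that $\gamma|_{Y_1}=0$.

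\smallskip\noindent\emph{Step 4: Evaluating on $\partial E$.}
The class $\zeta\cup\gamma\in H^3(E;\Z/2)$ vanishes on $[\partial E]$. By Steps 1
and 3, the ends $Y_0$ and $Y_1$ contribute nothing. On $M_i$, the class $\zeta$
is pulled back from $F_i$, so it is Poincar\'e dual to $c_i\times S^1$. Thus
\[
0\equiv\langle\gamma,[c_1\times S^1]\rangle+\langle\gamma,[c_2\times S^1]\rangle
\equiv\tfrac12\lk(c_1,F_2)-\tfrac12\lk(c_2,F_1)\pmod 2. \qedhere
\]
\end{proof}

\section{Links that need more genus in the four-ball}\label{sec:links}

\subsection{The linking matrix}
From now on, $(u_{ij})$ is the $7\times7$ matrix with rows
\begin{align*}
u_1&=2e_2+e_3+2e_4, & u_2&=e_3+2e_5, & u_3&=e_1+e_2,\\
u_4&=u_5=2e_6+2e_7, & u_6&=u_7=2e_1+2e_2 .
\end{align*}
Its odd entries are $u_{13},u_{31},u_{23},u_{32}$, so
Proposition~\ref{prop:annuli} applies. The entries
\begin{equation}\label{eq:violation}
u_{12}=2,\qquad u_{21}=0
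\end{equation}
will contradict Theorem~\ref{thm:congruence}. The other entries are there to make
the following lemma true. We write $\omega_i=e_i\wedge u_i\in\Lambda^2\Q^7$, and
$d^{(j)}$ for the $j$-th coordinate of a vector $d$.

\begin{lemma}\label{lem:algebra}\leavevmode
\begin{enumerate}
\item[(a)] If $d_1,\dots,d_7\in\Q^7$ satisfy $\sum_i\omega_i\wedge d_i=0$, then
$d_1^{(2)}=2d_1^{(3)}$ and $d_2^{(1)}=0$.
\item[(b)] If a rational combination $\sum_jm_j\omega_j$ is divisible by $e_i$,
then $m_j=0$ for all $j\neq i$. In particular, the $\omega_j$ are linearly
independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Work in $\Q^7/\langle e_6,e_7\rangle$, which has the basis
$e_1,e_2,e_3,u_1,u_2$. There $\omega_4,\dots,\omega_7$ vanish, and the equation
becomes
\[
e_1\wedge u_1\wedge d_1+e_2\wedge u_2\wedge d_2+e_3\wedge(e_1+e_2)\wedge d_3=0 .
\]
Expand in this basis. The monomials $e_1\wedge e_2\wedge e_3$,
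$e_2\wedge e_3\wedge u_1$ and $e_1\wedge e_3\wedge u_2$ occur only in the third
summand, and their coefficients determine that summand. So it vanishes. The first
two summands have no monomial in common, so they vanish too. Hence, modulo $e_6$
and $e_7$, we have $d_1\in\langle e_1,u_1\rangle$ and
$d_2\in\langle e_2,u_2\rangle$. The claim follows.

(b) Write $e_{jk}=e_j\wedge e_k$, and work modulo $e_i$. For
$j\in\{1,4,5,6,7\}$, the form $\omega_j$ contains two monomials that occur in no
other of the seven forms and have only the factor $e_j$ in common. (For $j=1$,
these are $e_{12}$ and $e_{14}$.) If $j\neq i$, one of the two survives, so
$m_j=0$. Since $\omega_i$ itself becomes zero, we are left with
\[
m_2(e_{23}+2e_{25})-m_3(e_{13}+e_{23})\equiv0 .
\]
For $i=2$ this gives $m_3=0$, and for $i=3$ it gives $m_2=0$. For every other $i$
it gives $m_2=m_3=0$.
\end{proof}

\subsection{The slice Euler characteristic}
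Let $L$, $B$ and $A_i$ be given by Proposition~\ref{prop:annuli} for our matrix
and any knots $J_1,\dots,J_7$.

\begin{proposition}\label{prop:noannuli}
There are no disjoint locally flat annuli $A_1',\dots,A_7'$ in $B$ with
$\partial A_i'=L_i^+\cup L_i^-$.
\end{proposition}

\begin{proof}
Suppose that there are. Then $F_i=A_i\cup A_i'$ are disjoint tori in
$\RP\times\R$. Choose a symplectic basis $a_i,b_i$ of $H_1(F_i)$ with
$a_i=L_i^+$. By Proposition~\ref{prop:annuli}, we have $\ell(a_i)=u_i$,
$\zeta(a_i)=0$ and $\zeta(b_i)=1$. So $a_i$ is Poincar\'e dual to $\zeta|_{F_i}$.

Lemma~\ref{lem:triple} gives $\sum_i\omega_i\wedge\ell(b_i)=0$. By
Lemma~\ref{lem:algebra}(a), the numbers $\lk(b_1,F_2)$ and $\lk(b_2,F_1)$ are
even. So are $\lk(a_1,F_2)=u_{12}$ and $\lk(a_2,F_1)=u_{21}$. Thus
Theorem~\ref{thm:congruence} applies to $F_1$ and $F_2$, and it gives
$u_{12}\equiv u_{21}\pmod4$. This contradicts \eqref{eq:violation}.
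\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Take the split union of $N$ links as above, which we call \emph{blocks}. It
bounds disjoint smooth annuli in $\RP\times[0,1]$. Call the components $L_i^+$
and $L_i^-$ of a block \emph{partners}.

We choose the $7N$ local knots as follows. With trivial local knots, the
signatures of all two-component sublinks are bounded in absolute value by some
constant $C$. Choose the local knots so that their signatures exceed $C+1$ and
differ pairwise by more than $C+1$. By Proposition~\ref{prop:annuli}(d), every
component then has non-zero signature. Moreover, two components that are not
partners form a link with $|\sigma|>1$. A link that bounds a connected locally
flat surface $F\subset B^4$ satisfies the Murasugi--Tristram inequality
$|\sigma|\leq b_1(F)$; see \cite{Pow17}. So no component bounds a disc, and only
partners can cobound an annulus.

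Let $F\subset B^4$ be a locally flat surface without closed components that is
bounded by the whole link. By Proposition~\ref{prop:noannuli}, each block has a
pair of partners that do not bound an annulus of $F$. Hence at least $2N$
boundary circles lie on components of $F$ with negative Euler characteristic. A
component with $\chi<0$ has at most $2-\chi\leq-3\chi$ boundary circles. All
other components are annuli, so $2N\leq-3\chi(F)$.
\end{proof}

\subsection{The slice genus}
Now take $L$ with trivial knots $J_i$. Choose seven disjoint bands in
$\partial B$, the $i$-th of which fuses $L_i^+$ and $L_i^-$ compatibly with
orientations. Call the resulting knots $K_1,\dots,K_7$. Around the $i$-th band,
place eight small parallel circles, each bounding a disc that crosses this band
once and meets nothing else. Let $L'$ be the link formed by the $K_i$ and these
$56$ circles.

\smallskip\noindent\emph{Surfaces in $\RP\times\R$.}
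Remove a collar $S^3\times[0,1]$ from $B$, with $S^3\times\{1\}=\partial B$, to
obtain a smaller ball $B'$. We regard $L'$ as a link in
$\partial B'=S^3\times\{0\}$. Extend the annuli $A_i$ through the collar,
attaching the bands at level $1/2$. This gives disjoint genus one surfaces $G_i$
bounded by the $K_i$. Extend each small circle vertically from level $0$ to level
$3/4$, where the bands are absent, and cap it off with its small disc. Hence
\begin{equation}\label{eq:upper}
g_{\RP}(L')\leq7 .
\end{equation}

Choose a symplectic basis $a_i,b_i$ of $H_1(G_i)$ such that $a_i=L_i^+$ and $b_i$
runs once over the $i$-th band and once across $A_i$. Outside $B'$, the
complement of $G_j$ has a unique integral cohomology class that is $1$ on a
meridian. So the linking numbers $\lk(b_i,G_j)$ are defined, and they do not
change when the surfaces are closed up inside $B'$.

Passing the first band through $L_2^+$, away from $b_2$, changes $\lk(b_1,G_2)$
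by $\pm1$ and leaves $\lk(b_2,G_1)$ unchanged. The same holds with the indices
exchanged. So we may, and do, choose the bands such that
\begin{equation}\label{eq:even}
\lk(b_1,G_2)\equiv\lk(b_2,G_1)\equiv0\pmod2 .
\end{equation}

\begin{proposition}\label{prop:lower}
$\gtop(L')\geq8$.
\end{proposition}

\begin{proof}
Suppose that the components of $L'$ bound disjoint locally flat surfaces in $B'$
of total genus at most seven. Let $G_i'$ be the surface bounded by $K_i$, and set
$F_i=G_i\cup G_i'$.

For each $i$, at least one of the eight circles around the $i$-th band bounds a
disc in $B'$. Together with the disc outside $B'$, this gives a sphere $S_i$. We
keep only the closed surfaces $F_1,\dots,F_7,S_1,\dots,S_7$. Denote the
corresponding basis of $\Z^{14}$ by $e_1,\dots,e_7,f_1,\dots,f_7$, and write
$\ell=\ell_e+\ell_f$ accordingly.

The sphere $S_j$ misses $\partial B$. Outside $B'$, it is spanned by the product
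of a small disc with $[0,3/4]$. So, after orienting the spheres suitably,
\[
\ell_e(a_i)=u_i,\qquad\ell_f(a_i)=0,\qquad\ell_f(b_i)=f_i .
\]
Let $\alpha_{ik},\beta_{ik}$ be a symplectic basis of $H_1(G_i')$. There are at
most seven pairs $(i,k)$ in total. Lemma~\ref{lem:triple} reads
\begin{equation}\label{eq:triple}
\sum_i\omega_i\wedge\ell(b_i)
+\sum_{i,k}e_i\wedge\ell(\alpha_{ik})\wedge\ell(\beta_{ik})=0 .
\end{equation}
We sort this equation by its degree in the vectors $f_j$.

\smallskip\noindent\emph{Degree two.}
For each $i$, we get $\sum_k\ell_f(\alpha_{ik})\wedge\ell_f(\beta_{ik})=0$. This
says that the classes $\lk(\,\cdot\,,S_j)$ span an isotropic subgroup of
$H^1(G_i')$. So we may choose the symplectic bases such that
$\ell_f(\alpha_{ik})=0$ for all $i$ and $k$.

\smallskip\noindent\emph{Degree one.}
With this choice, we get
\begin{equation}\label{eq:degreeone}
\sum_i\omega_i\otimes f_i
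+\sum_{i,k}\bigl(e_i\wedge\ell(\alpha_{ik})\bigr)\otimes\ell_f(\beta_{ik})=0 .
\end{equation}
Thus the seven independent forms $\omega_i$ lie in the span of the forms
$e_i\wedge\ell(\alpha_{ik})$, of which there are at most seven. So there are
exactly seven of the latter, they are independent, and the two spans agree. By
Lemma~\ref{lem:algebra}(b), each $e_i\wedge\ell(\alpha_{ik})$ is a multiple of
$\omega_i$. By independence, every $G_i'$ has genus exactly one. We drop the
index $k$ and write
\[
\ell(\alpha_i)=m_iu_i,\qquad m_i\in\Q\smallsetminus\{0\}.
\]
Now \eqref{eq:degreeone} gives $m_i\,\ell_f(\beta_i)=-f_i$, so $1/m_i$ is an
integer. Since $u_{13}=u_{23}=1$, the numbers $m_1$ and $m_2$ are integers too.
Hence $m_1,m_2\in\{\pm1\}$.

\smallskip\noindent\emph{Degree zero.}
What remains of \eqref{eq:triple} is $\sum_i\omega_i\wedge d_i=0$, where
$d_i=\ell_e(b_i)+m_i\,\ell_e(\beta_i)$. The vectors $d_1$ and $d_2$ are integral.
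By Lemma~\ref{lem:algebra}(a), the coordinates $d_1^{(2)}$ and $d_2^{(1)}$ are
even. Together with \eqref{eq:even}, this shows that $\lk(\beta_1,F_2)$ and
$\lk(\beta_2,F_1)$ are even.

\smallskip
We have shown that all of $a_1,b_1,\alpha_1,\beta_1$ have even linking number
with $F_2$, and that all of $a_2,b_2,\alpha_2,\beta_2$ have even linking number
with $F_1$. The class $\zeta$ is non-zero on $b_i$, and it vanishes on $a_i$,
$\alpha_i$ and $\beta_i$, which lie in $B$. So $a_i$ is Poincar\'e dual to
$\zeta|_{F_i}$. Theorem~\ref{thm:congruence} gives $u_{12}\equiv u_{21}\pmod4$,
which contradicts \eqref{eq:violation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take the split union of $N$ copies of $L'$. By \eqref{eq:upper} and
subadditivity, it has $g_{\RP}\leq7N$. Disjoint surfaces in $B^4$ for its
components restrict to disjoint surfaces for each copy of $L'$. So
Proposition~\ref{prop:lower} gives $\gtop\geq8N$.
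\end{proof}

\begin{thebibliography}{CKSS01}

\bibitem[BCG19]{BCG19}
H.~U. Boden, M.~Chrisman and R.~Gaudreau,
\emph{Virtual knot cobordism and bounding the slice genus},
Exp. Math. \textbf{28} (2019).

\bibitem[BN17]{BN17}
H.~U. Boden and M.~Nagel,
\emph{Concordance group of virtual knots},
Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[CKS02]{CKS02}
J.~S. Carter, S.~Kamada and M.~Saito,
\emph{Stable equivalence of knots on surfaces and virtual knot cobordisms},
J. Knot Theory Ramifications \textbf{11} (2002).

\bibitem[CKSS01]{CKSS01}
J.~S. Carter, S.~Kamada, M.~Saito and S.~Satoh,
\emph{A theorem of Sanderson on link bordisms in dimension 4},
Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem[DKK17]{DKK17}
H.~A. Dye, A.~Kaestner and L.~H. Kauffman,
\emph{Khovanov homology, Lee homology and a Rasmussen invariant for virtual knots},
J. Knot Theory Ramifications \textbf{26} (2017).

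\bibitem[Eps65]{Eps65}
D.~B.~A. Epstein,
\emph{Embedding punctured manifolds},
Proc. Amer. Math. Soc. \textbf{16} (1965).

\bibitem[FQ90]{FQ90}
M.~H. Freedman and F.~Quinn,
\emph{Topology of 4-manifolds},
Princeton University Press, 1990.

\bibitem[Kaw09]{Kaw09}
A.~Kawauchi,
\emph{Rational-slice knots via strongly negative-amphicheiral knots},
Commun. Math. Res. \textbf{25} (2009).

\bibitem[KR21]{KR21}
M.~R. Klug and B.~M. Ruppik,
\emph{Deep and shallow slice knots in 4-manifolds},
Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem[LZ22]{LZ22}
L.~Lewark and C.~Zibrowius,
\emph{Rasmussen invariants of Whitehead doubles and other satellites},
arXiv:2208.13612.

\bibitem[MZ17]{MZ17}
J.~Meier and A.~Zupan,
\emph{Bridge trisections of knotted surfaces in $S^4$},
Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[PWY26]{PWY26}
J.~Park, Z.~Wu and J.~Yang,
\emph{Local knots, $\nu^+$-sharp knots, and rational slice genus},
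arXiv:2603.18619.

\bibitem[Pow17]{Pow17}
M.~Powell,
\emph{The four-genus of a link, Levine--Tristram signatures and satellites},
J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem[Tur08]{Tur08}
V.~Turaev,
\emph{Cobordism of knots on surfaces},
J. Topol. \textbf{1} (2008).

\bibitem[Zee65]{Zee65}
E.~C. Zeeman,
\emph{Twisting spun knots},
Trans. Amer. Math. Soc. \textbf{115} (1965).

\end{thebibliography}

\end{document}
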